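\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\O{\mathcal{O}}
\def\N{\mathcal{N}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[A short proof of Enokizono's vanishing theorem]{A short proof of Enokizono's vanishing theorem on normal surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
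We give a short proof of Enokizono's vanishing theorem for big $\Z$-positive divisors on normal surfaces over a perfect field of positive characteristic.
It consists of one computation with \v{C}ech cocycles, the Hodge index theorem and a count of dimensions.
The proof also weakens the hypothesis: the Frobenius-nilpotent part of $H^1(\O_X)$ can be replaced by the kernel of Frobenius.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this note is to simplify the proof of the main vanishing theorem of \cite{Eno23}.
Throughout, $X$ is a normal, proper, geometrically connected surface over a perfect field $k$ of characteristic $p>0$, and $F$ is the Frobenius map on $H^1(\O_X)$.

\subsection{Vanishing theorems}
In characteristic $p$, Kodaira vanishing fails on Raynaud's surfaces \cite{Ray}, and Kawamata--Viehweg vanishing fails on some smooth rational surfaces \cite{CaTa}.
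Enokizono (\cite{Eno23}, Theorems~1.1 and 4.17) showed that both hold for divisors with enough sections.
His theorem applies to all big $\Z$-positive divisors $D$ (Definition~\ref{zpos}), among them the round-ups of nef and big $\R$-divisors.
Its hypothesis is $\dim|D|\ge \dim H^1(\O_X)_n$, where $H^1(\O_X)_n=\bigcup_{e\ge 1}\Ker F^e$.
Since $\Ker F\subset H^1(\O_X)_n$, it is contained in the following result.

\begin{theorem}[Theorem~\ref{main}]\label{Intromain}
Let $D$ be a big $\Z$-positive divisor on $X$ with $\dim|D|\ge \dim\Ker F$.
Then $H^i(\O_X(K_X+D))=0$ for all $i>0$.
\end{theorem}

The version for arbitrary big divisors, which is the form stated in Theorem~4.17 of \cite{Eno23}, is Corollary~\ref{general}.

The proof in \cite{Eno23} is the only earlier one that we know of; the recent papers \cite{YeZh} and \cite{EnMo} quote the theorem and apply it.
That proof has three parts, which follow a base change to $\overline{k}$.
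First, $H^0(\O_D)=k$ is deduced from Zariski decompositions, Konno's theory of chain-connected divisors \cite{Kon}, and the behavior of such divisors under resolution.
Second, the kernel of $H^1(\O_X)\to H^1(\O_D)$ is shown to be nilpotent by means of \'etale coverings of degree $p$, after Mumford \cite{Mum2}.
Third, an argument adapted from Fujita \cite[(7.4)]{Fuj} maps $|D|$ to a Grassmann variety and applies a theorem of Tango \cite{Tan}.

\subsection{Multiplication maps}
We derive Theorem~\ref{Intromain} from a single statement, which holds for every big divisor.

\begin{proposition}[Corollary~\ref{dichotomy}]\label{Introdich}
Let $D$ be a big divisor on $X$ and $v\in H^1(\O_X(-D))$.
Then the linear map
$$
\mu_v\colon H^0(\O_X(D))\to H^1(\O_X),\qquad t\mapsto tv
$$
is either injective or zero.
It is injective if $D$ is $\Z$-positive and $v\neq 0$.
\end{proposition}

Suppose that $D$ is $\Z$-positive and has a section, and apply this to the successive Frobenius pull-backs of a class $v\ne 0$.
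The first map is injective.
The sources $H^0(\O_X(p^eD))$ grow without bound while the target is fixed, so some injective map is followed by a zero map.
The image of that injective map lies in $\Ker F$, and the theorem follows.

Proposition~\ref{Introdich} is proved directly, and takes the place of the first part above.
The count just described replaces the second and third parts.
We use no Zariski decomposition, chain-connectedness, coverings or Grassmann varieties, and no earlier vanishing theorem.
Nor do we need to know how $\Z$-positivity behaves under resolution or field extension.
The standard facts that we assume are listed in Section~2.

Several ingredients are borrowed.
The comparison of $H^0(\O_X(D))$ with $H^1(\O_X)$ by multiplication comes from \cite{Fuj} and \cite{Eno23}.
Studying a function on $D$ through the largest subdivisor on which it vanishes is Ramanujam's method \cite{Ram}.
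The divisor $B$ that it produces is of the kind found by Miyaoka \cite{Miy} and Sakai \cite{Sak2} in characteristic $0$.
Passing to the last non-zero Frobenius iterate of a class is a familiar device (see Remark~\ref{smoothcase}).

\subsection{Structure of the paper}
Section~2 collects conventions.
Proposition~\ref{Introdich} is proved in Section~3, and the vanishing theorem is deduced in Section~4.
The Reider-type theorems, extension theorems and higher dimensional results of \cite{Eno23} are not discussed.

\section{Notations and terminology}

\begin{itemize}
\item
Divisors are Weil divisors with integer coefficients, unless they are called $\Q$- or $\R$-divisors.
We write $D>0$ if $D$ is effective and non-zero.
We regard $\O_X(D)$ as a sheaf of rational functions.
Multiplication by $t\in H^0(\O_X(D))$ is a map $\O_X(-D)\to\O_X$, and $v\mapsto tv$ is the induced map on $H^1$.

\item
A divisor $D$ is {\em big} if, for some $m>0$, the rational map defined by $|mD|$ has $2$-dimensional image.
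If in addition $|D|\neq\emptyset$, then $h^0(\O_X(mD))$ is non-decreasing in $m$ and tends to infinity.
We put $\dim|D|:=h^0(\O_X(D))-1$.

\item
Intersection numbers are those of Mumford (\cite{Mum}, \cite{Sak}).
Let $\pi\colon X'\to X$ be a resolution, so that $X'$ is smooth and projective.
The pull-back $\pi^*E$ is the $\Q$-divisor which pushes forward to $E$ and has degree $0$ on every exceptional curve, and $E_1E_2:=\pi^*E_1\cdot\pi^*E_2$.
Both extend linearly to $\R$-divisors.
We have $\pi^*\Div_X(g)=\Div_{X'}(g)$, and $EC=\pi^*E\cdot\widehat{C}$ for a prime divisor $C$ with proper transform $\widehat{C}$.
If $E$ is effective on an open set $U$, then $\pi^*E$ is effective on $\pi^{-1}(U)$.
Distinct prime divisors have non-negative intersection number.

\item
An $\R$-divisor $E$ is {\em nef} if $EC\ge0$ for all prime divisors $C$.
A divisor $B>0$ is {\em negative definite} if the intersection matrix of its prime components is.

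\item
The {\em Hodge index theorem} on $X'$ gives the following: if $M$ and $Z$ are $\R$-divisors on $X$ with $M^2>0$, $Z>0$ and $MZ=0$, then $Z^2<0$.

\item
The sheaves $\O_X(D)$ are Cohen--Macaulay, so by {\em Serre duality} $H^i(\O_X(K_X+D))$ is dual to $H^{2-i}(\O_X(-D))$.
\end{itemize}

\section{Big divisors and multiplication maps}

\subsection{Fixed parts and movable parts}

\begin{definition}[cf.\ \cite{Eno20}, Section~3]\label{zpos}
For a divisor $D$, let $\N(D)$ be the set consisting of $0$ and of the negative definite divisors $B>0$ such that $(D-B)C\le 0$ for every prime component $C$ of $B$.
The divisor $D$ is {\em $\Z$-positive} if $\N(D)=\{0\}$.
\end{definition}

The next two lemmas are standard, and we include their proofs.
The first is an argument of Zariski \cite{Zar} (cf.\ \cite{Eno20}, Section~3.1).

\begin{lemma}\label{fixed}
If $B\in\N(D)$, then $H^0(\O_X(D-B))=H^0(\O_X(D))$.
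\end{lemma}

\begin{proof}
Let $E\in|D|$ and write $E-B=G^+-G^-$, where $G^{\pm}$ are effective without common components.
Then $G^-\le B$.
If $G^-\ne0$, we get the contradiction
$$
0\ge (D-B)G^-=G^+G^--(G^-)^2>0.
$$
Hence $E\ge B$.
\end{proof}

\begin{lemma}\label{movable}
Let $D$ be an effective big divisor.
Then there is a divisor $M>0$ with $\Supp M\subset\Supp D$, $M^2>0$ and $H^0(\O_{M_{\mathrm{red}}})=k$.
\end{lemma}

\begin{proof}
Choose $m$ such that $|mD|$ has $2$-dimensional image, and let $M$ be $mD$ minus the fixed part of $|mD|$.
Then $0<M\le mD$, and $M$ is nef since $|M|$ has no fixed component.
On a resolution on which the map given by $|M|$ is a morphism, we have $\pi^*M\ge M'$ with $M'$ free and big.
Thus $M^2\ge\pi^*M\cdot M'\ge M'^2>0$.

For the same reasons, $M_{\overline{k}}$ is nef with positive square on the normal surface $X_{\overline{k}}$.
Suppose that $M_{\overline{k}}=M_1+M_2$ with $M_1,M_2>0$ disjoint.
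Then $M_1M_2=0$, both numbers $M_i^2=M_{\overline{k}}M_i$ are non-negative, and one of them is positive.
This contradicts the Hodge index theorem.
So $M_{\mathrm{red}}$ is geometrically connected.
It is geometrically reduced because $k$ is perfect, and hence $H^0(\O_{M_{\mathrm{red}}})=k$.
\end{proof}

\subsection{Classes annihilated by a section}

\begin{proposition}\label{key}
Let $D$ be a big divisor and $v\in H^1(\O_X(-D))$.
Suppose that $sv=0$ for some non-zero $s\in H^0(\O_X(D))$.
Then $v$ maps to zero in $H^1(\O_X(B-D))$ for some $B\in\N(D)$.
\end{proposition}

\begin{proof}
Replacing $D$ by $D+\Div(s)$, we may assume that $D$ is effective and $s=1$.
By the exact sequence
$$
H^0(\O_X)\to H^0(\O_D)\to H^1(\O_X(-D))\to H^1(\O_X),
$$
the class $v$ is the image of some $f\in H^0(\O_D)$.
Take $M$ as in Lemma~\ref{movable}.
After subtracting a constant, we may assume that $f$ vanishes on $M_{\mathrm{red}}$.
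Lift $f$ to functions $f_i\in\O_X(U_i)$ on an affine open cover $\{U_i\}$ of $X$.
Then $v$ is the class of the cocycle $(f_j-f_i)$, which has values in $\O_X(-D)$.

Write $D=\sum_C d_CC$, and define
$$
a_C:=\min\{\ord_C(f_i),d_C\},\qquad A:=\sum_Ca_CC,\qquad B:=D-A,
$$
where $U_i$ is any member of the cover that meets $C$.
The choice of $i$ does not matter, because $\ord_C(f_j-f_i)\ge d_C$.
We have $M_{\mathrm{red}}\le A\le D$.
Every $f_i$ is a section of $\O_X(-A)=\O_X(B-D)$, so $v$ maps to zero in $H^1(\O_X(B-D))$.
It remains to prove that $B\in\N(D)$, and we may assume $B>0$.

\smallskip
\noindent
{\em Step 1: $AC\le0$ for every prime component $C$ of $B$.}
Choose $n>0$ such that $n\pi^*A$ is integral, and consider the line bundle $\mathcal{A}:=\O_{X'}(-n\pi^*A)$.
Let $U_i$ and $U_j$ meet $C$.
Since $a_C<d_C$, we have
$$
\ord_C(f_i)=a_C<\ord_C(f_j-f_i).
$$
As $\Div(f_i)-A$ is effective on $U_i$, the function $f_i^n$ is a section of $\mathcal{A}$ over $\pi^{-1}(U_i)$.
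By the equality above, it generates $\mathcal{A}$ at the generic point of $\widehat{C}$.
By the inequality, $f_j/f_i$ takes the value $1$ at that point.
Hence the restrictions of these $f_i^n$ to the integral curve $\widehat{C}$ glue to a non-zero section of $\mathcal{A}|_{\widehat{C}}$.
Therefore $-nAC=\deg\mathcal{A}|_{\widehat{C}}\ge0$.

\smallskip
\noindent
{\em Step 2: $B$ is negative definite.}
We use the Perron--Frobenius argument.
Let $C_1,\dots,C_r$ be the prime components of $B$.
Choose an $\R$-divisor $Z=\sum z_lC_l$ which maximizes $Z^2$ subject to $\sum z_l^2=1$, and put $\lambda:=Z^2$.
Replacing each $z_l$ by $|z_l|$ does not decrease $Z^2$, so we may assume $Z>0$.
A maximizer is an eigenvector of the intersection matrix, that is, $ZC_l=\lambda z_l$ for all $l$.

Suppose that $\lambda\ge0$. Then $Z$ is nef.
Since $M\le cA$ for some $c>0$, Step~1 gives
$$
0\le MZ\le cAZ\le0.
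$$
The Hodge index theorem now yields $\lambda=Z^2<0$, a contradiction.
Thus $\lambda<0$, as required.
\end{proof}

\begin{corollary}\label{dichotomy}
Let $D$ be a big divisor and $v\in H^1(\O_X(-D))$.
Then $\mu_v\colon H^0(\O_X(D))\to H^1(\O_X)$, $t\mapsto tv$, is either injective or zero.
It is injective if $D$ is $\Z$-positive and $v\ne0$.
\end{corollary}

\begin{proof}
Suppose that $\mu_v$ is not injective, and take $B$ as in Proposition~\ref{key}.
By Lemma~\ref{fixed}, multiplication by any $t\in H^0(\O_X(D))$ factors as
$$
\O_X(-D)\hookrightarrow\O_X(B-D)\xrightarrow{\ t\ }\O_X.
$$
Hence $tv=0$.
If $D$ is $\Z$-positive, then $B=0$, and so $v=0$.
\end{proof}

\section{Vanishing theorem on $H^1$}

\begin{theorem}\label{main}
Let $D$ be a big $\Z$-positive divisor on $X$ with $\dim|D|\ge\dim\Ker F$.
Then $H^i(\O_X(-D))=0$ for $i<2$. Equivalently, $H^i(\O_X(K_X+D))=0$ for $i>0$.
\end{theorem}

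\begin{proof}
The hypothesis says that $h^0(\O_X(D))>\dim\Ker F$.
In particular $|D|$ has a member, which is non-zero since $D$ is big.
Thus $H^0(\O_X(-D))=0$.

Suppose that a cocycle $(g_{ij})$ represents a non-zero class in $H^1(\O_X(-D))$.
For $e\ge0$, the cocycle $(g_{ij}^{p^e})$ defines a class $v_e\in H^1(\O_X(-p^eD))$.
The maps
$$
\mu_e:=\mu_{v_e}\colon H^0(\O_X(p^eD))\to H^1(\O_X)
$$
satisfy $F(\mu_e(t))=\mu_{e+1}(t^p)$, since both sides are represented by $(t^pg_{ij}^{p^{e+1}})$.

By Corollary~\ref{dichotomy}, $\mu_0$ is injective.
Since $h^0(\O_X(p^eD))\to\infty$, there is an $e$ such that $\mu_e$ is injective and $\mu_{e+1}$ is not.
Corollary~\ref{dichotomy}, applied to the big divisor $p^{e+1}D$, gives $\mu_{e+1}=0$.
Hence $\mu_e$ takes values in $\Ker F$, and
$$
h^0(\O_X(D))\le h^0(\O_X(p^eD))\le\dim\Ker F.
$$
This contradicts the hypothesis.
The last assertion follows by Serre duality.
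\end{proof}

The {\em integral Zariski decomposition} of a big divisor $D$ (\cite{Eno20}, Theorem~3.5) is the decomposition $D=P_{\Z}+N_{\Z}$ in which $P_{\Z}$ is $\Z$-positive and $N_{\Z}\in\N(D)$.
It occurs in the next statement, whose proof uses only these two defining properties.

\begin{corollary}[cf.\ \cite{Eno23}, Theorem~4.17]\label{general}
Let $D=P_{\Z}+N_{\Z}$ be the integral Zariski decomposition of a big divisor on $X$.
Define sheaves $\mathcal{L}_D$ and $\mathcal{L}'_D$ on $N_{\Z}$ by the exact sequences
\begin{gather*}
0\to\O_X(K_X+P_{\Z})\to\O_X(K_X+D)\to\mathcal{L}_D\to0,\\
0\to\O_X(-D)\to\O_X(-P_{\Z})\to\mathcal{L}'_D\to0.
\end{gather*}
Assume that $\dim|D|\ge\dim\Ker F$, which holds if $\dim|D|\ge\dim H^1(\O_X)_n$.
Then
$$
H^1(\O_X(K_X+D))\cong H^1(N_{\Z},\mathcal{L}_D),\qquad
H^1(\O_X(-D))\cong H^0(N_{\Z},\mathcal{L}'_D).
$$
\end{corollary}

\begin{proof}
For every $m>0$ we have $mN_{\Z}\in\N(mD)$, so $H^0(\O_X(mP_{\Z}))=H^0(\O_X(mD))$ by Lemma~\ref{fixed}.
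Thus $P_{\Z}$ is big and $\dim|P_{\Z}|=\dim|D|$.
By Theorem~\ref{main}, the groups $H^1$ and $H^2$ of $\O_X(K_X+P_{\Z})$ vanish, and so do $H^0$ and $H^1$ of $\O_X(-P_{\Z})$.
The two long exact sequences give the isomorphisms.
\end{proof}

\begin{remark}\label{smoothcase}
Suppose that $k=\overline{k}$, $X$ is smooth, and $D$ is effective, nef and big.
In this case the bound by $\dim\Ker F$ can also be extracted from older results.
One has $H^1(\O_X(-mD))=0$ for $m\gg0$ (see \cite{Lan}, Theorem~4.1, and the references there).
So a non-zero class in $H^1(\O_X(-D))$ has a last non-zero Frobenius iterate, say in $H^1(\O_X(-p^eD))$.
By Mukai's extension of a theorem of Tango (\cite{Muk}, Theorem~1), this iterate gives an exact form $dg\neq0$ vanishing along $p^{e+1}D$.
Then $t\mapsto t^p\,dg$ embeds $H^0(\O_X(p^eD))$ in the space of global locally exact $1$-forms, which is identified with $\Ker F$.
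None of these results is used above.
\end{remark}

\begin{example}
The number $\dim\Ker F$ can be smaller than $\dim H^1(\O_X)_n$.
Let $p=2$ and let $C$ be the smooth projective curve of genus $2$ given by $y^2+y=x^5$.
The Cartier operator acts on the basis $dx$, $x\,dx$ of $H^0(\omega_C)$ by $x\,dx\mapsto dx\mapsto0$.
By duality, Frobenius is nilpotent of rank $1$ on $H^1(\O_C)$.
For the surface of general type $X=C\times C$, we obtain $\dim\Ker F=2$ and $\dim H^1(\O_X)_n=4$.
\end{example}

\end{document}
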